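\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Stable cold spots of lattices]{Stable cold spots of lattices: A short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The cold spots of a lattice $L \subseteq \R^n$ are the minimizers of the Gaussian sum $z \mapsto \sum_{x \in L} e^{-\alpha \|x-z\|^2}$. Bachoc, Moustrou, Vallentin, and Zimmermann proved that the deep holes of $L$ are cold spots for all large $\alpha$, provided that they are all equivalent and that the lattice shells around them are spherical $2$-designs.

We give a short proof of their theorem. It uses only Taylor's inequality for the exponential function and the fact that a convex function on a polytope is largest at a vertex. The proof needs only spherical $1$-designs, a condition which is also necessary. So it applies to the lattices $A_n^*$ and $D_n^*$, which they left open.
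\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $L \subseteq \R^n$ be an $n$-dimensional lattice and let $\alpha > 0$. Placing a Gaussian at each lattice point gives the \textit{inhomogeneous Gaussian lattice sum}
\[
p_\alpha(z) = \sum_{x \in L} e^{-\alpha \|x-z\|^2}, \qquad z \in \R^n.
\]
This function is continuous and $L$-periodic, so it has a minimum, the \textit{polarization} of $L$ for the Gaussian potential. Up to normalization, $p_\alpha(z)$ is the temperature at $z$ at time $1/(4\alpha)$ if one unit of heat is released at every lattice point at time $0$. Following Bachoc, Moustrou, Vallentin, and Zimmermann \cite{BMVZ}, we call the minimizers of $p_\alpha$ \textit{cold spots}. A \textit{stable cold spot} is a point which minimizes $p_\alpha$ for all sufficiently large $\alpha$.

\subsection{Cold spots, deep holes, and designs}

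The largest distance from a point of $\R^n$ to $L$ is the \textit{covering radius} $\mu$, and the points at this distance are the \textit{deep holes}. They are the natural candidates for cold spots. Baernstein \cite{Baernstein} proved that the deep holes of the hexagonal lattice are cold spots for every $\alpha$. For arbitrary planar lattices, the critical points of $p_\alpha$ were recently classified by Chen, Long, and Zhang \cite{CLZ}. In every dimension, B\'etermin and Petrache \cite[Theorem 1.5]{BP} showed that a deep hole is eventually colder than any fixed point $z$ which is not a deep hole. Their threshold for $\alpha$ depends on $z$, and in general a deep hole is not a stable cold spot.

A sufficient condition was found in \cite{BMVZ}. It concerns the \textit{inhomogeneous shells} around a point $c$, that is, the nonempty sets of the form
\[
L(c,r) = \{x \in L : \|x-c\| = r\}.
\]
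Such a shell is a \textit{spherical $M$-design} if its points integrate all polynomials of degree at most $M$ exactly, with equal weights, over the sphere on which they lie. Two points are \textit{equivalent} if an affine isometry which preserves $L$ maps one to the other.

\begin{theorem}[{Bachoc, Moustrou, Vallentin, Zimmermann \cite[Theorem 1.2]{BMVZ}}]
\label{thm:BMVZ}
Let $c$ be a deep hole of an $n$-dimensional lattice $L \subseteq \R^n$. If all deep holes of $L$ are equivalent to $c$, and if all inhomogeneous shells around $c$ are spherical $2$-designs, then $c$ is a stable cold spot.
\end{theorem}

The proof in \cite[Section 2]{BMVZ}, the only one we know of, treats two regions separately. Away from the deep holes it follows \cite{BP} and rests on Banaszczyk's tail bound \cite{Banaszczyk}. Near a deep hole it applies the linear programming bound for spherical designs to each shell, with polynomials obtained by Hermite interpolation. The resulting bound is then estimated in two further ranges, to get a neighborhood which does not shrink as $\alpha$ grows. A covering argument joins the two regions.

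\subsection{Summary of the results}

We prove Theorem~\ref{thm:BMVZ} without any of these tools, by one estimate which is valid on the whole Voronoi cell.

Call a point $c$ \textit{balanced} if all inhomogeneous shells around it are spherical $1$-designs, that is, if
\begin{equation}
\label{eq:balanced}
\sum_{x \in L(c,r)} (x-c) = 0 \quad \text{for all } r \geq 0.
\end{equation}
Every $2$-design is a $1$-design, and a point equivalent to a balanced point is balanced. So Theorem~\ref{thm:BMVZ} is a special case of the following statement, which we prove in Section~\ref{sec:proof}.

\begin{theorem}
\label{thm:main}
Let $L \subseteq \R^n$ be an $n$-dimensional lattice whose deep holes are all balanced. Then there is an $\alpha_0$ such that for $\alpha \geq \alpha_0$ every cold spot is a deep hole. If in addition all deep holes are equivalent, then for $\alpha \geq \alpha_0$ the cold spots are exactly the deep holes.
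\end{theorem}

In the other direction, it is shown in \cite[Theorem 1.1]{BMVZ} that a point which is critical for $p_\alpha$ for all large $\alpha$ is balanced. We use this fact only to note that our hypothesis cannot be weakened.

\begin{corollary}
Suppose that all deep holes of $L$ are equivalent. Then they are stable cold spots if and only if they are balanced.
\end{corollary}

The lattices $A_n^*$ with $n \geq 3$ and $D_n^*$ with $n \geq 5$ fail the $2$-design condition, and they are listed as open cases in \cite[Section 1.6]{BMVZ}. We deal with them in Section~\ref{sec:duals}.

\begin{theorem}
\label{thm:duals}
The deep holes of $A_n^*$, for $n \geq 1$, and of $D_n^*$, for $n \geq 3$, are stable cold spots.
\end{theorem}

\subsection{Open questions}

Our argument needs $\alpha$ to be large. It does not address the question from \cite{BMVZ} whether the deep holes of the lattices treated there, $E_8$ for instance, are cold spots for every $\alpha > 0$. The same question can now be asked for $A_n^*$ and $D_n^*$.

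\section{Stable cold spots and spherical $1$-designs: Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We begin with notation and with the idea of the proof. The Voronoi cell
\[
V = \{z \in \R^n : \|z\| \leq \|z-x\| \text{ for all } x \in L\}
\]
is a polytope whose lattice translates cover $\R^n$, so it suffices to study $p_\alpha$ on $V$. The distance from $z \in V$ to $L$ is $\|z\|$. Hence $\|z\| \leq \mu$ on $V$, and the deep holes in $V$ form the nonempty set
\[
C = \{c \in V : \|c\| = \mu\}.
\]
Its points are extreme points of a ball containing $V$. So they are vertices of $V$, and $C$ is finite.

Suppose we move from $c \in C$ to $z \in V$, and measure $p_\alpha$ in units of $e^{-\alpha\mu^2}$. Because $c$ is balanced, all summands together lose at most $O(\alpha \|z-c\|^2)$. Against this stands a gain of $\frac12 \alpha^2 (\mu^2 - \|z\|^2)^2$ from the single summand $x = 0$ (Lemma~\ref{lem:sum}). For a suitable $c$, the gain is at least a constant times $\alpha^2 \|z-c\|^2$ (Lemma~\ref{lem:cell}). So it exceeds the loss for large $\alpha$, however close $z$ is to $c$.

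\subsection{Bounding the lattice sum: One summand suffices}

As in \cite[Section 2.2]{BMVZ}, we expand the summands around $c$. Cancelling the linear terms by symmetry is a classical device; it gives the well-known bound $p_\alpha(z) \geq e^{-\alpha\|z\|^2} p_\alpha(0)$, see \cite[Lemma 2.3(b)]{BMVZ}. The point here is to keep one quadratic term.

\begin{lemma}
\label{lem:sum}
Let $c \in C$ be balanced. Then for all $z \in V$ and all $\alpha > 0$,
\[
p_\alpha(z) - p_\alpha(c) \geq \frac{\alpha^2}{2} e^{-\alpha\mu^2} \bigl(\mu^2 - \|z\|^2\bigr)^2 - \alpha \|z-c\|^2 \, p_\alpha(c).
\]
\end{lemma}

\begin{proof}
For $x \in L$ put $w_x = e^{-\alpha\|x-c\|^2}$ and
\[
t_x = \alpha\bigl(\|x-c\|^2 - \|x-z\|^2\bigr) = 2\alpha\, (x-c) \cdot (z-c) - \alpha\|z-c\|^2.
\]
Then $p_\alpha(c) = \sum_x w_x$ and $p_\alpha(z) = \sum_x w_x e^{t_x}$. By the Gaussian decay of $w_x$, all series below converge absolutely. The weight $w_x$ is constant on each shell around $c$, so \eqref{eq:balanced} gives $\sum_x w_x (x-c) = 0$, and therefore
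\[
\sum_{x \in L} w_x t_x = -\alpha\|z-c\|^2 \, p_\alpha(c).
\]
For $x \neq 0$ we use $e^{t_x} - 1 \geq t_x$. For $x = 0$ we have $w_0 = e^{-\alpha\mu^2}$ and $t_0 = \alpha(\mu^2 - \|z\|^2) \geq 0$, so that $e^{t_0} - 1 \geq t_0 + t_0^2/2$. Together,
\[
p_\alpha(z) - p_\alpha(c) = \sum_{x \in L} w_x (e^{t_x} - 1) \geq \frac{w_0 t_0^2}{2} + \sum_{x \in L} w_x t_x,
\]
which is the claim.
\end{proof}

\subsection{Bounding the norm on the Voronoi cell: The vertices suffice}

The next lemma holds for every lattice. In the language of optimization it says that $C$ is a set of weak sharp minima \cite{BF} of $\mu^2 - \|z\|^2$ on $V$.

\begin{lemma}
\label{lem:cell}
There is a $\delta > 0$ such that for every $z \in V$ some $c \in C$ satisfies
\begin{equation}
\label{eq:cell}
\|z\|^2 + \delta\|z-c\| \leq \mu^2.
\end{equation}
\end{lemma}

\begin{proof}
The cell $V$ is the union of the finitely many polytopes
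\[
P_c = \{z \in V : \|z-c\| \leq \|z-c'\| \text{ for all } c' \in C\}, \qquad c \in C.
\]
The only point of $C$ in $P_c$ is $c$, so each vertex $v$ of $P_c$ satisfies $v = c$ or $\|v\| < \mu$. In both cases \eqref{eq:cell} holds at $z = v$ for all small $\delta > 0$. There are only finitely many pairs $(c,v)$, so one $\delta$ works for all of them. The left-hand side of \eqref{eq:cell} is convex in $z$, so the inequality extends from the vertices of $P_c$ to all of $P_c$.
\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\|x-c\| \geq \mu$ for all $x \in L$ and $c \in C$, the function
\[
N(\alpha) = \max_{c \in C} \, e^{\alpha\mu^2} p_\alpha(c) = \max_{c \in C} \sum_{x \in L} e^{-\alpha(\|x-c\|^2 - \mu^2)}
\]
is nonincreasing. So, with $\delta$ from Lemma~\ref{lem:cell}, there is an $\alpha_0 > 0$ such that
\begin{equation}
\label{eq:threshold}
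\alpha\delta^2 > 2N(\alpha) \quad \text{for all } \alpha \geq \alpha_0.
\end{equation}
Let $\alpha \geq \alpha_0$ and $z \in V \setminus C$. By Lemma~\ref{lem:cell} there is a $c \in C$ with $\mu^2 - \|z\|^2 \geq \delta\|z-c\|$, and then Lemma~\ref{lem:sum} gives
\[
p_\alpha(z) - p_\alpha(c) \geq \alpha e^{-\alpha\mu^2} \left(\frac{\alpha\delta^2}{2} - N(\alpha)\right) \|z-c\|^2 > 0.
\]
Thus $z$ is not a cold spot. By periodicity, every cold spot is a deep hole. If all deep holes are equivalent, then $p_\alpha$ has the same value at all of them, and this value must be its minimum.
\end{proof}

This also completes the proof of Theorem~\ref{thm:BMVZ}.

\begin{remark}
The proof is effective. One can take
\[
\delta = \min\left\{ \frac{\mu^2 - \|v\|^2}{\|v-c\|} : c \in C, \; v \neq c \text{ a vertex of } P_c \right\},
\]
and then \eqref{eq:threshold} holds for any $\alpha_0 > 0$ with $\alpha_0\delta^2 > 2N(\alpha_0)$, for example for $\alpha_0 = 1 + 2N(1)/\delta^2$. This general threshold is cruder than the values $\alpha_0 = 5$ for $D_4$ and $\alpha_0 = 23$ for $E_8$, which are obtained in \cite[Section 3.4]{BMVZ} from the $2$-design property and a separate computation for each lattice.
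\end{remark}

\section{The lattices $A_n^*$ and $D_n^*$: Proof of Theorem~\ref{thm:duals}}
\label{sec:duals}

By Theorem~\ref{thm:main} we have to check that the deep holes of these lattices are equivalent and balanced. That they are balanced is already stated in \cite[Section 1.6]{BMVZ}. We include a verification, based on the following standard observation.

\begin{lemma}
\label{lem:fixed}
If $c$ is the only common fixed point of some affine isometries which preserve $L$, then $c$ is balanced.
\end{lemma}

\begin{proof}
Each of these isometries permutes every shell around $c$, and so it fixes the barycenter of the shell. Hence this barycenter is $c$.
\end{proof}

\subsection{The $A_n^*$ series}

The lattice $A_n^*$ is the orthogonal projection of $\Z^{n+1}$ onto the hyperplane $H = \{x \in \R^{n+1} : x_0 + \cdots + x_n = 0\}$. Its Voronoi cell is the permutohedron whose vertices are the coordinate permutations of
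\[
c = \frac{1}{n+1}\left(-\frac{n}{2}, -\frac{n}{2} + 1, \ldots, \frac{n}{2}\right),
\]
see \cite[Chapters 4 and 21]{CS}. Coordinate permutations preserve $A_n^*$, so all deep holes are equivalent to $c$. For the cyclic shift $\sigma(x_0, \ldots, x_n) = (x_n, x_0, \ldots, x_{n-1})$, the vector
\[
c - \sigma(c) = \frac{1}{n+1}(-n, 1, \ldots, 1)
\]
is the projection of $(-1, 0, \ldots, 0)$, and so it lies in $A_n^*$. Thus the affine isometry $x \mapsto c + \sigma(x-c)$ of $H$ preserves $A_n^*$. Its only fixed point is $c$, because $\sigma$ fixes no nonzero vector of $H$. By Lemma~\ref{lem:fixed}, $c$ is balanced.

\subsection{The $D_n^*$ series}

Here $D_n^* = \Z^n \cup (h + \Z^n)$ with $h = (\frac12, \ldots, \frac12)$. A point $z$ of the cube $[-\frac12, \frac12]^n$ has squared distance $\|z\|^2 - \sum_i |z_i| + n/4$ from $h + \Z^n$. Hence
\[
V = \Bigl\{z \in [-\tfrac12, \tfrac12]^n : \sum_{i=1}^n |z_i| \leq \tfrac{n}{4}\Bigr\}.
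\]
A point of largest norm in $V$ has $\sum_i |z_i| = n/4$. Moreover, at most one $|z_i|$ lies strictly between $0$ and $\frac12$, since moving two such values apart increases the norm. So, up to permutations and sign changes of the coordinates, which preserve $D_n^*$, the only deep hole in $V$ is
\[
c = (\underbrace{\tfrac12, \ldots, \tfrac12}_{m}, \underbrace{0, \ldots, 0}_{m}) \text{ if } n = 2m,
\qquad
c = (\underbrace{\tfrac12, \ldots, \tfrac12}_{m}, \tfrac14, \underbrace{0, \ldots, 0}_{m}) \text{ if } n = 2m+1.
\]
The reflections $x_i \mapsto 1 - x_i$, for $i \leq m$, and $x_i \mapsto -x_i$, for $i > n-m$, preserve $D_n^*$ and fix $c$. So does the map $x \mapsto h - (x_n, \ldots, x_1)$. A point fixed by the reflections agrees with $c$ in its first $m$ and last $m$ coordinates. If $n$ is odd, the last map forces the middle coordinate to be $\frac14$. By Lemma~\ref{lem:fixed}, $c$ is balanced, and Theorem~\ref{thm:duals} follows. \qed

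\end{document}
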